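\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,enumerate}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{procedure}{Procedure}
\newtheorem{example}{Example}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pval}{\mathrm{pval}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pool}{\mathcal{P}}

\title{\bfseries Exact and efficient randomization tests\\ for endogenous peer effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Members of a group may have similar outcomes because they respond to one another or because they share an environment. In the linear-in-means model, variation in group size separates these explanations, but the separation can be weak, and existing inference relies on large-sample approximations. We construct a test for the endogenous peer effect that is justified by the random assignment of individuals to groups. It has exactly its nominal level and is unbiased in every finite sample. Individual errors, group shocks, and contextual effects of a discrete attribute are unrestricted. Exactness has no first-order cost: along every sequence of designs with diverging information, the test attains the Gaussian power envelope.
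\end{abstract}

\section{Introduction}

When one student works harder, do her roommates follow? This \emph{endogenous} peer effect is the source of social multipliers, and it is notoriously hard to distinguish from the effects of peers' characteristics and of shocks that hit a whole group \citep{manski,angrist}. Random assignment removes sorting, but it does not remove common shocks. \citet{lee} showed that the endogenous effect remains identified with unrestricted group effects when groups differ in size. Inference in this model rests on asymptotic approximations and on assumptions about the errors. This is uncomfortable, because thousands of observations may carry very little information.

In this paper, we ask whether random assignment alone supports finite-sample inference on the endogenous effect, and how much power such inference must give up. We show that it does, and that asymptotically it gives up none at the Gaussian benchmark. To our knowledge, no earlier test is both finite-sample valid with unrestricted group shocks and efficient.

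There are two obstacles. First, the null hypothesis does not determine the individual errors. It reveals only their differences within groups, so we cannot compute what a statistic would have been under another assignment. Our first contribution is to show that such imputation is unnecessary. We merge groups into small \emph{pools} and condition on who belongs to each pool. This produces independent, bounded contrasts with mean zero, and these contrasts retain almost all of the information.

Second, the distributions of these contrasts are unknown and asymmetric, so they can be neither permuted nor sign-flipped. Our second contribution is to convert them into independent fair coins, with vanishing loss. The resulting $p$-value is exactly uniform under the null (Theorem~\ref{thm:exact}). The test is asymptotically equivalent to the Gaussian score test (Theorem~\ref{thm:power}), and no valid test has greater worst-case local power under Gaussian errors (Theorem~\ref{thm:envelope}). The only condition on the sequence of group sizes is that the information diverges.

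Our work connects two literatures. The first studies identification and large-sample inference for endogenous effects \citep{lee,graham,davezies,kpz,zeng}. \citet{caeyers} use permutation inference for peer effects, but do not leave group shocks unrestricted. The second develops exact tests for exogenous peer effects and spillovers \citep{athey,basse}. From \citet{basse} we take the reduction of a randomized group formation design to a stratified one by conditioning on group compositions. Comparing dispersions across subgroups of equal size goes back to \citet{moses}; Section~\ref{sec:toy} explains why that device loses information here. Our coin construction is a discrete Skorokhod embedding, and it is related in spirit to tests built from betting martingales \citep{koning}.

\section{Setup and framework}

\subsection{Notation and setup}

There are $N$ units, and unit $i$ has a fixed discrete attribute $A_i$, which may be constant. The experiment assigns unit $i$ to group $L_i$. Group $g$ has size $m_g\ge2$. A \emph{cell} $c=(g,a)$ consists of the members of group $g$ with attribute $a$. We write $n_c$ for its size, $m_c=m_g$ for the size of its group, and $c(i)$ for the cell of unit $i$.

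\begin{assumption}\label{as:design}
The distribution of $L=(L_i)_{i=1}^N$ is invariant under permutations of units that have the same attribute.
\end{assumption}

Completely randomized and stratified designs satisfy Assumption~\ref{as:design}. Following \citet{basse}, we condition on the cell sizes throughout. The permutations in Assumption~\ref{as:design} act transitively on assignments with given cell sizes, so $L$ is then uniform on those assignments.

\subsection{The model and its exclusion restriction}

Let $\bar Y_{-i}$ be the average outcome of the other members of $i$'s group.

\begin{assumption}\label{as:model}
There are a number $\beta\in(-1,1)$ and fixed numbers $\eps_1,\ldots,\eps_N$ such that, under every assignment $L$,
\[
Y_i=\beta\,\bar Y_{-i}+\eta_{c(i)}(L)+\eps_i ,\qquad i=1,\ldots,N,
\]
where the shocks $\eta_c(L)$ are arbitrary.
\end{assumption}

\paragraph{Discussion of Assumption~\ref{as:model}.}
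The error $\eps_i$ absorbs every fixed characteristic of unit $i$, and it need not have a distribution. The shock $\eta_c(L)$ absorbs teachers, rooms, and any effect of the group's attribute composition. It may differ across attribute levels and may depend on the entire assignment. The substantive restriction is that, apart from the endogenous term, assignment shifts all members of a cell equally. This excludes leave-one-out contextual effects of characteristics that vary within a cell, and direct effects of group size on dispersion. Randomization does not justify this restriction.

Subtracting the equations of two units $i,j$ in the same cell $c$ removes the shock:
\begin{equation}\label{eq:diff}
\kappa_c(\beta)\,(Y_i-Y_j)=\eps_i-\eps_j,\qquad \kappa_c(\beta)=1+\frac{\beta}{m_c-1}.
\end{equation}
A positive $\beta$ therefore compresses differences, and does so more strongly in small groups.

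\subsection{The null hypothesis and the information}

We test $H_0:\beta=\beta_0$ against $\beta>\beta_0$, for a given $\beta_0\in(-1,1)$. Cells with fewer than two units carry no information and are ignored. For the remaining cells, define
\[
d_c=n_c-1,\qquad \ell_c=\frac1{m_c-1+\beta_0},\qquad x_c=\bar\ell_a-\ell_c,
\]
where $a$ is the attribute of cell $c$, and $\bar\ell_a$ is the $d_c$-weighted mean of $\ell_c$ over cells with that attribute. Let
\begin{equation}\label{eq:info}
Q_c=\kappa_c(\beta_0)^2\sum_{i\in c}(Y_i-\bar Y_c)^2,\qquad
D=\sum_c x_cQ_c,\qquad I=2\sum_c d_cx_c^2 .
\end{equation}
We will see that, under Gaussian errors, $D$ is proportional to the efficient score for $\beta$ and $I$ is the efficient information. Both examples below have a constant attribute and $\beta_0=0$.

\begin{example}\label{ex:rooms}
Students are assigned to $G$ double rooms and $G$ triple rooms. Then $I=G/3$.
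\end{example}

\begin{example}
Pupils are assigned to $G$ classes of $15$ and $G$ classes of $22$. Then $I=G/105$, so an experiment with $3{,}700$ pupils has $I<1$. Its size says little about how well $\beta$ is identified.
\end{example}

\subsection{Toy example and sketch of key ideas}\label{sec:toy}

Consider Example~\ref{ex:rooms}.

\paragraph{Permutation tests discard information.}
We cannot move a student to another room, because \eqref{eq:diff} says nothing about differences between rooms. We could keep one random pair from each triple and permute these pairs with the doubles, in the manner of \citet{moses}. That test is exact, but it reduces the information from $G/3$ to $G/4$.

\paragraph{Pooling gives mean zero, but not symmetry.}
Now pool one double with one triple, and condition on the five students involved. Any two roommates are a uniformly random pair among the five. Under $H_0$, the sample variances of the two rooms thus have the same expectation, and their difference has mean zero. The difference is not symmetric, however. If the errors are $(0,0,0,0,1)$, it equals $1/3$ with probability $3/5$ and $-1/2$ with probability $2/5$.

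\paragraph{Mean zero is enough to make fair coins.}
We add up such contrasts until the total is close to one of two barriers $\pm b$, and then round it to a barrier without bias. The sign is a fair coin, whatever the distributions of the contrasts. When each contrast is small relative to $b$, rounding adds almost no noise.

\section{Exact tests in arbitrary symmetric designs}

\subsection{Pools and their contrasts}

A \emph{plan} may depend on $\beta_0$ and the cell sizes, but on nothing else. It specifies:
\begin{enumerate}[(i)]
\item for each cell, the sizes of the \emph{pieces} into which it is divided, each at least two;
\item a partition of the pieces into \emph{pools} $k=1,\ldots,K$, where all pieces of a pool have the same attribute;
\item a truncation level $B>0$, a pilot rate $\rho\in(0,1)$, and a number of coins $R\ge1$.
\end{enumerate}
We divide each cell into its pieces uniformly at random. A piece $p$ of size $n_p$ has $d_p=n_p-1$, and it inherits $\ell_p$ and $\kappa_p$ from its cell. Let $\tilde\ell_k$ be the $d_p$-weighted mean of $\ell_p$ in pool $k$. With $h(y)=\min(y^2/2,B)$, define
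\begin{equation}\label{eq:T}
U_p=\binom{n_p}2^{-1}\sum_{\{i,j\}\subseteq p}h\{\kappa_p(\beta_0)(Y_i-Y_j)\},\qquad
T_k=\sum_{p\in k}w_pU_p,\qquad w_p=d_p(\tilde\ell_k-\ell_p).
\end{equation}
The weights sum to zero in every pool. Also, $|T_k|\le t$ for the known constant
\[
t=B\max\Big\{1,\ \max_k\sum_{p\in k}|w_p|\Big\}.
\]
Let $\Pool$ record the set of units in each pool.

\begin{lemma}\label{lem:pool}
Under Assumptions~\ref{as:design} and~\ref{as:model}, the contrasts $T_1,\ldots,T_K$ are independent given $\Pool$. Their conditional means are all zero if $\beta=\beta_0$, all nonnegative if $\beta>\beta_0$, and all nonpositive if $\beta<\beta_0$.
\end{lemma}

\subsection{The test}

\begin{procedure}\label{proc}
Fix a plan. All random draws below use fresh randomness.
\begin{enumerate}
\item Compute $T_1,\ldots,T_K$ from \eqref{eq:T}.
\item Mark each pool as a pilot with probability $\rho$, independently. Set
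\[
\hat v=\rho^{-1}\sum_{k\ \mathrm{pilot}}T_k^2,\qquad b=\max\{(\hat v/R)^{1/2},\,2t\}.
\]
Then reset $T_k=0$ for the pilots, and put $T_k=0$ for $k>K$.
\item Let $H_0=0$. For $k=1,2,\ldots$, compute $H_k^+=H_{k-1}+T_k$. If $|H_k^+|>b-t$ or $k>K$, emit a coin in $\{-1,1\}$ with mean $H_k^+/b$, and set $H_k=0$. Otherwise set $H_k=H_k^+$.
\item Let $S$ be the sum of the first $R$ coins. Report
\[
\pval=P(S^*>S\mid S)+V\,P(S^*=S\mid S),
\]
where $S^*$ is a sum of $R$ independent fair signs and $V$ is uniform on $[0,1]$.
\end{enumerate}
\end{procedure}

Step 3 is well defined: $|H_{k-1}|\le b-t$ always holds, so $|H_k^+|\le b$. The pilot serves only to place the barrier so that the data yield about $R$ coins.

\begin{theorem}\label{thm:exact}
Suppose that Assumptions~\ref{as:design} and~\ref{as:model} hold. For every plan and every $\alpha\in[0,1]$,
\[
P(\pval\le\alpha)\ \begin{cases}=\alpha&\text{if }\beta=\beta_0,\\ \ge\alpha&\text{if }\beta>\beta_0,\\ \le\alpha&\text{if }\beta<\beta_0.\end{cases}
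\]
\end{theorem}

The test is thus exact, unbiased, and valid for the composite null $\beta\le\beta_0$. The set $\{\beta_0:\alpha/2<\pval(\beta_0)<1-\alpha/2\}$ covers $\beta$ with probability exactly $1-\alpha$. None of these statements depends on the strength of identification.

\section{Attaining the power envelope}

\subsection{Small pools retain the information}

The information left in a plan is $J=\sum_kJ_k$, where $J_k=2\sum_{p\in k}d_p(\tilde\ell_k-\ell_p)^2$. The next lemma holds however large or unbalanced the groups are.

\begin{lemma}\label{lem:plan}
For any cell sizes and any integer $q\ge2$, there are pieces and pools such that every pool has at most $4q^3$ units and $J\ge(1-3/q)I$.
\end{lemma}

The \emph{default plan} uses these pieces and pools, with
\[
q=\max\{2,\lfloor I^{1/12}\rfloor\},\qquad B=R=q,\qquad \rho=1/q .
\]

\subsection{Main result: exactness has no first-order cost}

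To discuss power, we need a model for the errors. It plays no role in Theorem~\ref{thm:exact}.

\begin{assumption}\label{as:errors}
We have $\eps_i=\sigma_{A_i}\zeta_i$. The $\zeta_i$ are i.i.d.\ from a fixed distribution with mean zero, variance one, and $1<E\zeta_i^4<\infty$, and they are independent of $L$. The scales $\sigma_a$ lie in a fixed compact subset of $(0,\infty)$.
\end{assumption}

Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:power}
Fix $\beta_0\in(-1,1)$ and $\alpha\in(0,1)$. Consider any sequence of experiments that satisfy Assumptions~\ref{as:design}--\ref{as:errors} and have $I\to\infty$. Run Procedure~\ref{proc} with the default plan.
\begin{enumerate}[(a)]
\item If $\beta=\beta_0$, then $S/\sqrt R-D/\sqrt{\var(D)}\to0$ in probability.
\item If the errors are i.i.d.\ $N(0,\sigma^2)$ and $\beta=\beta_0+u/\sqrt I$ for a fixed $u$, then
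\[
P(\pval\le\alpha)\to\Phi(u-z_\alpha).
\]
\item If $(\beta-\beta_0)\sqrt I\to\infty$ and $\beta$ stays in a compact subset of $(-1,1)$, then $P(\pval\le\alpha)\to1$.
\end{enumerate}
\end{theorem}

Part (a) says that the auxiliary randomness washes out. For Gaussian and non-Gaussian errors alike, the test agrees with the infeasible score test that knows $\var(D)$. The conclusions hold for all shocks, since the procedure uses only within-cell differences. The next result shows that the power in part (b) cannot be improved uniformly over shocks.

\begin{theorem}\label{thm:envelope}
In the setting of Theorem~\ref{thm:power}(b) with $u>0$, take any sequence of tests, possibly randomized, with level $\alpha$ whenever Assumption~\ref{as:model} holds with $\beta=\beta_0$. When $\eta_c$ is minus the average error in cell $c$, the limit superior of their power is at most $\Phi(u-z_\alpha)$.
\end{theorem}

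\section{Discussion}

We have shown that randomization supports exact and efficient inference on endogenous peer effects in the presence of arbitrary group shocks. Three limitations remain. First, optimality is established at the Gaussian benchmark with a common variance. For other error distributions we prove exactness, unbiasedness, consistency, and equivalence to the Gaussian score test, but not semiparametric efficiency. Second, the default plan is chosen for a short proof, and it approaches the envelope slowly. Every plan is exact, so plans for a particular experiment can be compared by simulation before the outcomes are seen. Third, the test is randomized, and its seed should be registered in advance. Extending the method to contextual effects of continuous covariates, and to connected networks, is a natural next step.

\appendix
\section{Proofs}

Throughout, $\delta=\beta-\beta_0$. Since $\kappa_c(\beta)/\kappa_c(\beta_0)=1+\delta\ell_c>0$, equation \eqref{eq:diff} gives
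\begin{equation}\label{eq:scale}
\kappa_c(\beta_0)(Y_i-Y_j)=\frac{\eps_i-\eps_j}{1+\delta\ell_c},\qquad i,j\in c .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:pool}}

The assignment to cells is uniform, and so is the division of each cell into pieces. Given $\Pool$, the allocations of units to pieces are therefore uniform within each pool and independent across pools. By \eqref{eq:scale}, $T_k$ depends only on the allocation within pool $k$. This proves independence.

Let $\psi_k(\ell)$ be the average of $h\{(\eps_i-\eps_j)/(1+\delta\ell)\}$ over all pairs of units in pool $k$. A random pair from a piece is a uniformly random pair from the pool, so $E(U_p\mid\Pool)=\psi_k(\ell_p)$. The weights sum to zero, and hence
\begin{equation}\label{eq:mean}
E(T_k\mid\Pool)=\sum_{p\in k}d_p(\tilde\ell_k-\ell_p)\{\psi_k(\ell_p)-\psi_k(\tilde\ell_k)\}.
\end{equation}
The function $\psi_k$ is constant if $\delta=0$, nonincreasing if $\delta>0$, and nondecreasing if $\delta<0$. Every term in \eqref{eq:mean} thus has the required sign. \qed

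\subsection{Proof of Theorem~\ref{thm:exact}}

We start with a lemma on the coins $C_1,C_2,\ldots$ of Step 3. Let $\tau_j$ be the step at which $C_j$ is emitted, with $\tau_0=0$. Note that $\tau_j\le K+j$.

\begin{lemma}\label{lem:coins}
Suppose that $b\ge2t$ is fixed and that the $T_k$ are independent, with $|T_k|\le t$ and means $\mu_k$. If all $\mu_k\ge0$, then $E(C_j\mid C_1,\ldots,C_{j-1})\ge0$ for every $j$. The same holds with both inequalities reversed. In particular, if all $\mu_k=0$, the coins are independent and fair.
\end{lemma}

\begin{proof}
Let $\mathcal F_k$ be generated by $T_1,\ldots,T_k$ and the coins emitted through step $k$. We have $H^+_{\tau_j}=\sum_{\tau_{j-1}<k\le\tau_j}T_k$, and the event $\{\tau_{j-1}<k\le\tau_j\}$ belongs to $\mathcal F_{k-1}$. Therefore
\[
b\,E(C_j\mid\mathcal F_{\tau_{j-1}})=E(H^+_{\tau_j}\mid\mathcal F_{\tau_{j-1}})
=E\Big(\sum_{\tau_{j-1}<k\le\tau_j}\mu_k\ \Big|\ \mathcal F_{\tau_{j-1}}\Big).
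\]
The earlier coins are $\mathcal F_{\tau_{j-1}}$-measurable, so the claims follow.
\end{proof}

Now condition on $\Pool$, the pilot marks, and the pilot contrasts. This fixes $b$, and by Lemma~\ref{lem:pool} the remaining contrasts satisfy the hypotheses of Lemma~\ref{lem:coins}. If $\delta=0$, then $S$ is distributed as $S^*$, so $\pval$ is uniform. If $\delta>0$, each coin equals $1$ with conditional probability at least $1/2$. Generating the coins successively from independent uniforms couples them above fair coins, so $S$ stochastically dominates $S^*$. For fixed $V$, the $p$-value is nonincreasing in $S$, which gives $P(\pval\le\alpha)\ge\alpha$. The case $\delta<0$ is symmetric. \qed

\subsection{Proof of Lemma~\ref{lem:plan}}

{\bf Pieces.} Keep cells with $n_c<2q$ whole. Divide every other cell into $\lfloor n_c/q\rfloor$ pieces with sizes between $q$ and $2q-1$. Then $\sum_{p\subseteq c}d_p\ge(1-1/q)d_c$. Let $y_a$ be the $d_p$-weighted mean of $\ell_p$ over pieces with attribute $a$, and let $I_a'=2\sum_pd_p(y_a-\ell_p)^2$, summed over those pieces. A weighted mean minimizes the weighted sum of squares, so
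\[
\sum_aI_a'\ge(1-1/q)I .
\]

{\bf Pools.} Suppose that attribute $a$ has $n$ pieces. If $n<2q^2$, put them in one pool, which loses nothing. Otherwise, partition them uniformly at random into $\lfloor n/q^2\rfloor$ pools of prescribed sizes $r_k\in[q^2,2q^2)$. Put $u_p=d_p(y_a-\ell_p)$, so that $\sum_pu_p=0$. Sampling without replacement gives
\[
E\Big(\sum_{p\in k}u_p\Big)^2=\frac{r_k(n-r_k)}{n(n-1)}\sum_pu_p^2\le\frac{r_k}n\sum_pu_p^2 .
\]
By the analysis of variance identity, pooling loses information
\[
2\sum_k\frac{(\sum_{p\in k}u_p)^2}{\sum_{p\in k}d_p}.
\]
Since $\sum_{p\in k}d_p\ge r_k$ and $d_p\le2q$, the expected loss is at most $2q^{-2}\sum_pu_p^2\le2I_a'/q$. Some partition does at least this well. Thus $J\ge(1-2/q)(1-1/q)I\ge(1-3/q)I$. Each pool has fewer than $2q^2$ pieces, each with fewer than $2q$ units. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Condition on the assignment and the pieces. By Assumption~\ref{as:errors} and \eqref{eq:scale}, the $U_p$ are independent, and hence so are the $T_k$. Write $\mu_k=ET_k$. Let $U_p^\circ$ and $T_k^\circ$ denote the same statistics without truncation. Below, $c_1$ and $c_2$ are positive constants that do not change along the sequence.

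\begin{lemma}\label{lem:moments}
For all sufficiently large $q$:
\begin{enumerate}[(i)]
\item $c_1J_k\le\var(T_k)\le c_2J_k$ for every $k$;
\item if $\delta\ge0$, then $\mu_k\ge c_1\delta J_k$ for every $k$;
\item if $\delta=0$, then all $\mu_k=0$ and $E\{\sum_k(T_k-T_k^\circ)\}^2=o(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences \eqref{eq:scale} in piece $p$ equal $s_p(\zeta_i-\zeta_j)$, where $s_p=\sigma_a/(1+\delta\ell_p)$ stays in a compact subset of $(0,\infty)$. The statistic $U_p^\circ$ is a sample variance, so
\[
n_p\var(U_p^\circ)=s_p^4\{E\zeta_1^4-1+2/(n_p-1)\}.
\]
This is bounded above and away from zero. A $U$-statistic of order two based on $n$ observations has variance at most $2/n$ times that of its kernel \citep{hoeffding}. Hence, uniformly in $p$,
\[
n_p\var(U_p-U_p^\circ)\le2E\{s_p^2(\zeta_1-\zeta_2)^2/2-B\}_+^2\to0 .
\]
Also $J_k/4\le\sum_{p\in k}w_p^2/n_p\le J_k/2$. These facts give (i). If $\delta=0$, then $EU_p$ and $EU_p^\circ$ are each constant within a pool, so $T_k$ and $T_k^\circ$ have mean zero. This gives (iii).

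For (ii), let $X_\ell=\sigma_a^2(\zeta_1-\zeta_2)^2/\{2(1+\delta\ell)^2\}$ and $\psi(\ell)=E\min(X_\ell,B)$. The function $\psi$ is Lipschitz on the range of the $\ell_p$. Almost everywhere,
\[
-\psi'(\ell)=\frac{2\delta}{1+\delta\ell}\,E(X_\ell\,1\{X_\ell<B\}),
\]
which is at least a constant multiple of $\delta$ when $B$ is large. Now use \eqref{eq:mean} with $\psi$ in place of $\psi_k$.
\end{proof}

{\bf The pilot.} Let $v=\sum_kET_k^2$, computed before the pilots are reset. Lemmas~\ref{lem:plan} and~\ref{lem:moments} give $v\ge c_1I/2$ eventually. Since $0<\ell_p\le1/(1+\beta_0)$, we have $t=O(q^4)$, and so $qt^2/v\to0$. Moreover, $E\hat v=v$ and $\var(\hat v)\le qt^2v$. Let $v_1$ be the sum of $ET_k^2$ over non-pilot pools, so that $E(v-v_1)=v/q$. It follows that, in probability,
\begin{equation}\label{eq:pilot}
Rb^2/v\to1,\qquad t/b\to0,\qquad v_1/v\to1 .
\end{equation}
From now on we set $T_k=\mu_k=0$ for pilots and for $k>K$. Moment bounds are conditional on the pilot marks and pilot contrasts.

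{\bf Counting the coins.} We have $(H_k^+)^2-H_{k-1}^2=T_k^2+2H_{k-1}T_k$. Summing this up to a stopping time $\nu\le K+1$ gives
\begin{equation}\label{eq:energy}
\sum_{j:\tau_j\le\nu}(H^+_{\tau_j})^2+H_\nu^2=\sum_{k\le\nu}T_k^2+2\sum_{k\le\nu}H_{k-1}T_k .
\end{equation}
The martingale parts of the two sums on the right have variances at most $t^2v$ and $b^2v$. Both bounds are $o_P(v^2)$ by \eqref{eq:pilot}. The right side of \eqref{eq:energy} therefore equals
\begin{equation}\label{eq:energy2}
\sum_{k\le\nu}ET_k^2+2\sum_{k\le\nu}H_{k-1}\mu_k+o_P(v).
\end{equation}
Define the rounding errors $\xi_j=C_j-H^+_{\tau_j}/b$. They are martingale differences with conditional variances $1-(H^+_{\tau_j}/b)^2$. These variances are at most one, and at most $2t/b$ when $\tau_j\le K$.

{\bf Part (a).} Let $M$ be the number of coins emitted through step $K+1$. Each of them except the last has $b-t<|H^+_{\tau_j}|\le b$. Taking $\nu=K+1$ in \eqref{eq:energy} and \eqref{eq:energy2}, and using \eqref{eq:pilot}, we get $M/R\to1$ in probability. Taking expectations in \eqref{eq:energy} gives $EM\le1+v/(b-t)^2=O_P(R)$. Hence
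\[
E\Big(\sum_{j\le M}\xi_j\Big)^2\le1+(2t/b)\,EM=o_P(R).
\]
By Lemma~\ref{lem:coins}, the coins are independent and fair. Kolmogorov's maximal inequality and $M/R\to1$ then imply $S-\sum_{j\le M}C_j=o_P(\sqrt R)$. Finally, $\sum_{j\le M}C_j=b^{-1}\sum_kT_k+\sum_{j\le M}\xi_j$. Combining these statements,
\[
S/\sqrt R=v^{-1/2}\sum_kT_k+o_P(1).
\]
The original pilot contrasts have a sum with variance $v/q$, so we may restore them. By Lemma~\ref{lem:moments}(iii), we may then replace $\sum_kT_k$ by $D^\circ=\sum_kT_k^\circ$, summed over all pools.

It remains to compare $D^\circ$ with $D$. Let $\Pi_c$ and $\Pi_p$ be the orthogonal projections onto contrasts within cell $c$ and piece $p$. Write $\tilde x_p=\tilde\ell_k-\ell_p$, and let $x_p=x_c$ for $p\subseteq c$. Then $D=\eps^\top F\eps$ and $D^\circ=\eps^\top F^\circ\eps$, where
\[
F=\sum_cx_c\Pi_c,\qquad F^\circ=\sum_p\tilde x_p\Pi_p .
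\]
Both matrices are block diagonal by attribute, and every block has trace zero. So $D$ and $D^\circ$ have mean zero. Within a pool, $x_p-\tilde x_p$ is constant and $\sum_pd_p\tilde x_p=0$. Hence $\mathrm{tr}(FF^\circ)=\sum_pd_px_p\tilde x_p=J/2$. In Frobenius norm, this gives
\[
\|F\|^2=I/2,\qquad \|F-F^\circ\|^2=(I-J)/2=o(I).
\]
For any symmetric matrix $W$,
\[
\var(\zeta^\top W\zeta)=2\sum_{i\ne j}W_{ij}^2+(E\zeta_1^4-1)\sum_iW_{ii}^2 .
\]
Thus $\var(D)$ is of exact order $I$, and $E(D-D^\circ)^2=o(I)$. In particular $v/\var(D)\to1$, and (a) follows.

{\bf Part (b).} Let $P_1$ be the joint law of the assignment and the within-cell differences under the alternative, with $\delta=u/\sqrt I$. Let $P_0$ be their law when $\beta=\beta_0$ and the errors are Gaussian with scales $\sigma_a=\sigma/(1+\delta\bar\ell_a)$. Under $P_0$, the variables $\chi_c=Q_c/\sigma_a^2$ are independent chi-squares with $d_c$ degrees of freedom. By \eqref{eq:scale}, passing to $P_1$ multiplies the contrasts in cell $c$ by $e^{-\theta_c}$, where
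\[
\theta_c=\log\frac{1+\delta\ell_c}{1+\delta\bar\ell_a}=-\delta x_c\{1+O(\delta)\}
\]
uniformly in $c$. Put $\Delta=\sum_cx_c(\chi_c-d_c)$. Under $P_0$,
\begin{align}
\log\frac{dP_1}{dP_0}
&=-\sum_c\frac{e^{2\theta_c}-1}2(\chi_c-d_c)-\sum_cd_c\,\frac{e^{2\theta_c}-1-2\theta_c}2\nonumber\\
&=u\,\frac{\Delta}{\sqrt I}-\frac{u^2}2+o_P(1).\label{eq:lan}
\end{align}
Indeed, the first sum, with its sign, differs from $\delta\Delta$ by a centered variable with variance $O(\delta^4I)$. The second sum is $\delta^2I\{1+O(\delta)\}/2$.

The variable $\Delta$ is a sum of independent centered $\chi^2_1$ variables with bounded coefficients, and its variance is $I$. So $\Delta/\sqrt I$ converges to $N(0,1)$ under $P_0$. Since $\sigma_a\to\sigma$ uniformly, $D/\sqrt{\var(D)}=\Delta/\sqrt I+o_P(1)$. Part (a) applies under $P_0$ and gives $S/\sqrt R=\Delta/\sqrt I+o_P(1)$. By \eqref{eq:lan} and Le Cam's third lemma \citep[Example 6.7]{vdv}, $S/\sqrt R$ converges to $N(u,1)$ under $P_1$. As $R\to\infty$, we have $\pval=1-\Phi(S/\sqrt R)+o(1)$ uniformly in $S$ and $V$. This proves (b).

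{\bf Part (c).} By Lemma~\ref{lem:moments} and $0\le\mu_k\le t$,
\[
ET_k^2\le c_2J_k+t\mu_k\le\gamma\mu_k,\qquad \gamma=\frac{c_2}{c_1\delta}+t=o(\sqrt v).
\]
Take $\nu=\min(\tau_R,K+1)$ and $\Lambda=\sum_{k\le\nu}\mu_k$. There are two cases.

If $\nu=K+1$, then $v_1\le\gamma\Lambda$. Otherwise, $R$ coins are emitted by step $K$. The left side of \eqref{eq:energy} is then at least $R(b-t)^2$, while \eqref{eq:energy2} is at most $(\gamma+2b)\Lambda+o_P(v)$.

In both cases, \eqref{eq:pilot} gives $(\gamma+2b)\Lambda\ge v-o_P(v)$. Since $\gamma+2b=o_P(\sqrt v)$, we conclude that $\Lambda/\sqrt v\to\infty$ in probability. Finally,
\[
bS=\sum_{k\le\nu}T_k+b\sum_{j\le R}\xi_j=\Lambda+O_P(\sqrt v).
\]
Hence $S/\sqrt R\to\infty$ and $\pval\to0$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:envelope}}

Let $\bar\eps_c$ be the average error in cell $c$, now including cells of size one. When $\eta_c=-\bar\eps_c$, the unique solution of the model is
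\[
Y_i=\frac{\eps_i-\bar\eps_{c(i)}}{\kappa_{c(i)}(\beta)} .
\]
To verify this, note that these outcomes sum to zero in every group, so $\bar Y_{-i}=-Y_i/(m_{c(i)}-1)$. Uniqueness follows from $|\beta|<1$.

The data are therefore equivalent to the assignment and the within-cell differences. For each fixed $\eps$, these shocks are allowed by Assumption~\ref{as:model}. Integrating over $\eps$ shows that each of the given tests has level $\alpha$ under the law $P_0$ from the proof of Theorem~\ref{thm:power}(b). By the Neyman--Pearson lemma, its power under $P_1$ is at most that of the likelihood ratio test of $P_0$ against $P_1$. By \eqref{eq:lan} and Le Cam's third lemma, the latter power converges to $\Phi(u-z_\alpha)$. \qed

\begin{thebibliography}{}

\bibitem[Angrist(2014)]{angrist}
Angrist, J.~D. (2014). The perils of peer effects. \emph{Labour Economics} 30, 98--108.

\bibitem[Athey et~al.(2018)]{athey}
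Athey, S., D.~Eckles, and G.~W. Imbens (2018). Exact $p$-values for network interference. \emph{Journal of the American Statistical Association} 113, 230--240.

\bibitem[Basse et~al.(2024)]{basse}
Basse, G., P.~Ding, A.~Feller, and P.~Toulis (2024). Randomization tests for peer effects in group formation experiments. \emph{Econometrica} 92, 567--590.

\bibitem[Caeyers and Fafchamps(2016)]{caeyers}
Caeyers, B. and M.~Fafchamps (2016). Exclusion bias in the estimation of peer effects. NBER Working Paper 22565.

\bibitem[Davezies et~al.(2009)]{davezies}
Davezies, L., X.~D'Haultf{\oe}uille, and D.~Foug\`ere (2009). Identification of peer effects using group size variation. \emph{Econometrics Journal} 12, 397--413.

\bibitem[Graham(2008)]{graham}
Graham, B.~S. (2008). Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.

\bibitem[Hoeffding(1948)]{hoeffding}
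Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} 19, 293--325.

\bibitem[Koning and van Meer(2025)]{koning}
Koning, N.~W. and S.~van Meer (2025). Sequentializing a test: Anytime validity is free. arXiv preprint.

\bibitem[Kuersteiner et~al.(2023)]{kpz}
Kuersteiner, G.~M., I.~R. Prucha, and Y.~Zeng (2023). Efficient peer effects estimators with group effects. \emph{Journal of Econometrics} 235, 2155--2194.

\bibitem[Lee(2007)]{lee}
Lee, L.-F. (2007). Identification and estimation of econometric models with group interactions, contextual factors and fixed effects. \emph{Journal of Econometrics} 140, 333--374.

\bibitem[Manski(1993)]{manski}
Manski, C.~F. (1993). Identification of endogenous social effects: The reflection problem. \emph{Review of Economic Studies} 60, 531--542.

\bibitem[Moses(1963)]{moses}
Moses, L.~E. (1963). Rank tests of dispersion. \emph{Annals of Mathematical Statistics} 34, 973--983.

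\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Zeng(2026)]{zeng}
Zeng, Y. (2026). Estimation and inference for peer effects under conditional random assignment. arXiv:2608.16468.

\end{thebibliography}
\end{document}
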